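\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\n}{\mathcal{N}}
\newcommand{\gap}{\mathcal{E}_{\varepsilon}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Lip}{Lip}

\title[Rational homotopy estimates by cutting]{Fractional Sobolev estimates for rational homotopy groups by cutting along hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

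\begin{abstract}
Let $\mathcal{N}$ be a closed simply connected submanifold of $\mathbb{R}^M$. Park and Schikorra proved that each homomorphism $\deg:\pi_N(\mathcal{N})\to\mathbb{R}$ satisfies
\[
 |\deg([f])|\le C\,[f]_{W^{\beta,\frac{N}{\beta}}(\mathbb{S}^N)}^{\frac{N+L(\deg)}{\beta}}
\]
when $\beta$ exceeds a threshold $\beta_0$. We give a short proof which replaces their harmonic analysis by elementary hyperbolic geometry. It yields the same exponent for every $\beta\in(0,1]$, so no threshold is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\n$ is a smooth, closed, simply connected submanifold of $\R^M$, and $N\ge2$. A continuous map $f:\Sp^N\to\n$ then determines a class $[f]\in\pi_N(\n)$ without any choice of base point.

A basic problem of Gromov's quantitative homotopy theory \cite{Gromov99} is to bound $[f]$ by the analytic size of $f$. The rational part of $[f]$ is detected by the homomorphisms
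\[
 \deg:\pi_N(\n)\to\R,
\]
which include the degrees of Brouwer and Hopf. We measure the size of $f$ by the critical seminorms
\[
 [f]_{W^{\beta,\frac N\beta}(\Sp^N)}
 :=\left(\int_{\Sp^N}\int_{\Sp^N}\frac{|f(x)-f(y)|^{\frac N\beta}}{|x-y|^{2N}}\,dx\,dy\right)^{\frac\beta N},
 \qquad \beta\in(0,1),
\]
and by $[f]_{W^{1,N}(\Sp^N)}:=\|Df\|_{L^N(\Sp^N)}$ for $\beta=1$.

For $\beta=1$, power bounds are due to Rivi\`ere \cite{Riv98} for the Hopf degree and to Hardt and Rivi\`ere \cite{HR08} in general. For $\beta<1$, Bourgain, Brezis and Mironescu \cite{BBM05} estimated the Brouwer degree in the whole range. Van Schaftingen \cite{VS20} showed that a bound on the seminorm leaves only finitely many possibilities for $[f]$, with a double exponential count. Schikorra and Van Schaftingen \cite{SVS20} found the sharp power bound for the Hopf degree when $\beta$ is close to $1$. Park and Schikorra \cite[Theorem 1.1]{PS22} extended this to all homomorphisms $\deg$, for $\beta$ above a threshold $\beta_0$. Their proof uses commutator estimates, Triebel--Lizorkin spaces and the fractional Leibniz rule.

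The purpose of this note is to prove their theorem without these tools, in the following stronger form.

\begin{theorem}\label{th:main}
For each homomorphism $\deg:\pi_N(\n)\to\R$ there are $L=L(\deg)\in\{0,\dots,N-2\}$ and $C=C(\deg)\ge1$ such that, for all $\beta\in(0,1]$ and all $f\in\Lip(\Sp^N,\n)$,
\begin{equation}\label{eq:main}
 |\deg([f])|\le\Big(C\,[f]_{W^{\beta,\frac N\beta}(\Sp^N)}\Big)^{\frac{N+L}{\beta}}.
\end{equation}
\end{theorem}

The number $L$ is the same as in \cite{PS22}: it is the largest number of edges of a tree-graph in the Hardt--Rivi\`ere formula for $\deg$, see Proposition~\ref{pr:HR}. Given any $\beta_0\in(0,1)$, the single constant $C^{(N+L)/\beta_0}$ serves for all $\beta\in(\beta_0,1]$, which is the statement of \cite[Theorem 1.1]{PS22}. Park and Schikorra also asked whether the threshold can be removed \cite[Question 1.2]{PS22}. By \eqref{eq:main} it can, with a constant depending on $\beta$ as in \cite{BBM05}.

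We reduce Theorem~\ref{th:main} to the easy case $\beta=1$. The reduction is best expressed through the gap potential of Bourgain, Brezis and Nguyen \cite{BBN05},
\[
 \gap(f):=\iint_{\{|f(x)-f(y)|>\eps\}}\frac{dx\,dy}{|x-y|^{2N}},\qquad\eps>0.
\]
For $\beta\in(0,1)$ it is clear from the definitions that
\begin{equation}\label{eq:cheb}
 \gap(f)\le\Big(\eps^{-1}[f]_{W^{\beta,\frac N\beta}(\Sp^N)}\Big)^{\frac N\beta}.
\end{equation}

\begin{proposition}\label{pr:decomp}
There are $\eps>0$ and $C>0$, depending only on $N$ and $\n$, with the following property. For each $f\in C^0(\Sp^N,\n)$ there are $k\ge0$ and $g_1,\dots,g_k\in\Lip(\Sp^N,\n)$ such that
\[
 [f]=\sum_{i=1}^k[g_i]
 \qquad\text{and}\qquad
 \sum_{i=1}^k\Big(1+\int_{\Sp^N}|Dg_i|^N\Big)\le C\,\gap(f).
\]
\end{proposition}

Here is the idea. We extend $f$ to hyperbolic space, so that the extension takes values in $\n$ outside $m\lesssim\gap(f)$ balls of a fixed radius. If some hyperplane separates these balls, we cut along it, and $[f]$ splits into two classes with fewer balls. If none does, we push the sphere at infinity inwards until it is close to the balls. The resulting map has $N$-energy $O(m)$.

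The first of these steps is not new. Estimating the set where an extension leaves the target is the method of \cite{BBM05,BBN05}, and its hyperbolic formulation is from \cite{VS20}. That paper also decomposes $[f]$ into $O(\gap(f))$ classes, taken from a finite set obtained by compactness. What Proposition~\ref{pr:decomp} adds is the linear bound on their total energy. Non-separable families of balls, and the device of projecting such a family to a line and adding lengths, go back to Goodman and Goodman \cite{GG45}.

We prove Proposition~\ref{pr:decomp} in Section~\ref{s:geometry} and deduce Theorem~\ref{th:main} in Section~\ref{s:proof}. The representation formula of \cite{HR08}, which defines $L$, is the only non-classical result that we quote. Section~\ref{s:examples} compares the outcome with \cite{SVS20,PS22}.

\section{Hyperbolic Geometry Estimates: Proof of Proposition~\ref{pr:decomp}}\label{s:geometry}

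In this section, implicit constants depend only on $N$ and $\n$.

We give the open unit ball $\B\subset\R^{N+1}$ the hyperbolic metric $2|dz|/(1-|z|^2)$, with distance $d_{\mathbb H}$ and volume $\vol$. A \emph{hyperplane} is the intersection of $\B$ with a Euclidean sphere or plane orthogonal to $\Sp^N$. The symbols $|\cdot|$ and $\dist$ are always Euclidean.

Let $D(a)$ be the open hyperbolic ball with center $a$ and radius $\frac15$. The metric is at least $|dz|/(1-|a|+|z-a|)$, so $d_{\mathbb H}(a,z)\ge\log\big(1+\frac{|z-a|}{1-|a|}\big)$. Since $e^{1/5}\le\frac54$, it follows that
\begin{equation}\label{eq:ball}
 |z-a|\le\tfrac14(1-|a|)\quad\text{and}\quad|z-x|\ge\tfrac34|a-x|
 \qquad\text{for } z\in D(a),\ x\in\Sp^N.
\end{equation}

Let $A\subset\B$ be finite and let $G:\overline\B\to\R^M$ be continuous. We call $(G,A)$ \emph{$\Lambda$-admissible} if $G$ is $\Lambda$-Lipschitz on $(\B,d_{\mathbb H})$ and
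\[
 G(z)\in\n\qquad\text{for all } z\in\overline\B\setminus\bigcup_{a\in A}D(a).
\]
We then write $[G]\in\pi_N(\n)$ for the class of $G|_{\Sp^N}$. We call $A$ \emph{separable} if some hyperplane misses all the balls $D(a)$, $a\in A$, and has points of $A$ on both sides.

We begin with the extension, a variant of those in \cite{BBM05,BBN05,VS20}.

\begin{lemma}\label{la:extension}
There are $\eps,\Lambda>0$, depending only on $N$ and $\n$, such that for each $f\in C^0(\Sp^N,\n)$ there is a $\Lambda$-admissible pair $(G,A)$ with $G|_{\Sp^N}=f$ and $\#A\lesssim\gap(f)$.
\end{lemma}

\begin{proof}
Cutting off the nearest point projection onto $\n$, we find $\eps>0$ and a Lipschitz map $\Pi:\R^M\to\R^M$ which fixes $\n$ pointwise and maps $\{\dist(\cdot,\n)\le3\eps\}$ into $\n$. For $z\in\B$ set
\[
 F(z):=\int_{\Sp^N}K(z,y)f(y)\,dy,
 \qquad
 K(z,y):=\frac{|z-y|^{-2N-1}}{\int_{\Sp^N}|z-w|^{-2N-1}\,dw}.
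\]
As $|z-y|\ge1-|z|$, we have $|\nabla_zK|\le(4N+2)K/(1-|z|)$. Hence $F$ is $\Lambda_0$-Lipschitz on $(\B,d_{\mathbb H})$, with $\Lambda_0\lesssim1$.

Write $z=rx$ with $x\in\Sp^N$. The cap $\{|w-x|\le1-r\}$ contributes $\gtrsim(1-r)^{-N-1}$ to the denominator of $K$. Moreover $3|rx-y|\ge1-r+|x-y|$. Therefore
\begin{equation}\label{eq:kernel}
 K(rx,y)\lesssim\frac{(1-r)^{N+1}}{(1-r+|x-y|)^{2N+1}}.
\end{equation}
In particular $K$ is an approximate identity, and $F$ extends continuously to $\overline\B$ with boundary values $f$.

Let $\Omega:=\{z\in\B:\dist(F(z),\n)>2\eps\}$. If $rx\in\Omega$, then
\[
 2\eps<|F(rx)-f(x)|\le\eps+\diam(\n)\int_{\{y:\,|f(y)-f(x)|>\eps\}}K(rx,y)\,dy,
\]
so the last integral is $\gtrsim1$. Since $d\vol\lesssim(1-r)^{-N-1}dr\,dx$, we obtain from \eqref{eq:kernel}
\[
 \vol(\Omega)\lesssim\iint_{\{|f(x)-f(y)|>\eps\}}\int_0^1\frac{dr}{(1-r+|x-y|)^{2N+1}}\,dx\,dy\lesssim\gap(f).
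\]

The set $Z:=\{\dist(F,\n)\ge3\eps\}$ is a compact subset of $\B$. Choose a maximal set $A\subset Z$ whose points have mutual hyperbolic distance at least $\frac15$. The balls $D(a)$, $a\in A$, cover $Z$, so with $G:=\Pi\circ F$ the pair $(G,A)$ is $\Lambda$-admissible for $\Lambda:=\Lambda_0\Lip(\Pi)$. The open hyperbolic balls of radius $\min\{\frac1{10},\eps/\Lambda_0\}$ around the points of $A$ are disjoint and lie in $\Omega$. Thus $\#A\lesssim\vol(\Omega)\lesssim\gap(f)$.
\end{proof}

A separable configuration can be cut in two without increasing $\Lambda$.

\begin{lemma}\label{la:cut}
Let $(G,A)$ be $\Lambda$-admissible, with $A$ separable. Then there are a partition of $A$ into nonempty sets $A_+,A_-$ and $\Lambda$-admissible pairs $(G_\pm,A_\pm)$ such that $[G]=[G_+]+[G_-]$.
\end{lemma}

\begin{proof}
Let $H$ be the closure in $\overline\B$ of a separating hyperplane. Let $U_\pm\subset\overline\B$ be the two closed half-spaces that it bounds, and put $A_\pm:=A\cap U_\pm$.

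There are continuous retractions $P_\pm:\overline\B\to U_\pm$ which map $U_\mp$ into $H$ and are $1$-Lipschitz on $(\B,d_{\mathbb H})$. To see this, pass to the model $\{(u,v,t)\in\R\times\R^{N-1}\times(0,\infty)\}$ with $H=\{u=0\}$, and define $P_\pm$ on $U_\mp$ by
\[
 (u,v,t)\mapsto\big(0,v,\sqrt{u^2+t^2}\big).
\]
This map does not increase Euclidean lengths and does not decrease $t$, so it does not increase hyperbolic lengths. It extends continuously to the boundary, including $\infty$.

Set $G_\pm:=G\circ P_\pm$. On $U_\mp$ this map takes values in $G(H)\subset\n$. On $U_\pm$ it equals $G$, and $U_\pm$ misses the balls $D(a)$ with $a\in A_\mp$. So $(G_\pm,A_\pm)$ is $\Lambda$-admissible.

Now let $X:=\Sp^N\cup H$ and let $\iota:\Sp^N\to X$ be the inclusion. Collapsing the disc $H$ gives a homotopy equivalence $q:X\to\Sp^N\vee\Sp^N$, and $q\circ\iota$ is the pinch map. On $\Sp^N$, the map $q\circ P_\pm$ agrees with $q\circ\iota$ on the cap $\Sp^N\cap U_\pm$ and is constant on the other cap. By the definition of addition in $\pi_N$, this means that $[\iota]=[P_+|_{\Sp^N}]+[P_-|_{\Sp^N}]$ in $\pi_N(X)$. Composing with $G|_X:X\to\n$ gives the claim.
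\end{proof}

If no cut is possible, a single map suffices.

\begin{lemma}\label{la:nonsep}
Let $(G,A)$ be $\Lambda$-admissible, with $A$ nonempty and not separable. Then there is $g\in\Lip(\Sp^N,\n)$ with $[g]=[G]$ and
\[
 \int_{\Sp^N}|Dg|^N\lesssim\Lambda^N\,\#A.
\]
\end{lemma}

\begin{proof}
Orientation preserving M\"obius transformations of $\B$ are hyperbolic isometries, and they are homotopic to the identity on $\Sp^N$. We may therefore assume that $0\in A$. For $x\in\Sp^N$ put
\[
 \rho(x):=\dist(x,A)\in(0,1],\qquad g(x):=G\big((1-\tfrac12\rho(x))\,x\big).
\]
By \eqref{eq:ball}, the segment from $x$ to $(1-\frac12\rho(x))x$ misses all the balls $D(a)$. So $g$ takes values in $\n$, and $[g]=[G]$. As $\rho$ is $1$-Lipschitz and $G$ is $\Lambda$-Lipschitz for $d_{\mathbb H}$, the map $g$ is Lipschitz and $|Dg|\lesssim\Lambda/\rho$ almost everywhere. We claim that
\begin{equation}\label{eq:poisson}
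 \frac1{\rho(x)^N}\lesssim1+\sum_{a\in A}\frac{1-|a|^2}{|x-a|^{N+1}}\qquad\text{for all }x\in\Sp^N.
\end{equation}
Each summand is a Poisson kernel, with integral $|\Sp^N|$. Thus \eqref{eq:poisson} gives $\int_{\Sp^N}\rho^{-N}\lesssim\#A$, and the lemma follows.

To prove \eqref{eq:poisson}, fix $x$ and consider on $\B$ the function
\[
 \lambda(z):=\frac{|z-x|}{|z+x|}.
\]
For $s\in(0,1)$ the level set $\{\lambda=s\}$ has the equation $1+|z|^2=2\,\frac{1+s^2}{1-s^2}\,z\cdot x$, so it is a hyperplane. We have $\lambda(0)=1$, whereas a point $a_*\in A$ nearest to $x$ satisfies $\lambda(a_*)\le\rho(x)/(2-\rho(x))\le\rho(x)$. Hence for $\rho(x)<s<1$ this hyperplane passes between $a_*$ and $0$. Since $A$ is not separable, it meets one of the balls $D(a)$. In other words,
\[
 (\rho(x),1)\subset\bigcup_{a\in A}I_a,\qquad\text{where } I_a:=\lambda(D(a))\cap(0,1).
\]
On the half-ball $\{\lambda<1\}=\{z\in\B:z\cdot x>0\}$ we have $|\nabla\lambda|\le(1+\lambda)/|z+x|\le2$. Also $\lambda(z)\ge\frac12|z-x|$ on $\B$. By \eqref{eq:ball}, the interval $I_a$ therefore has length at most $1-|a|$ and lies in $[\frac38|x-a|,1)$. Consequently
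\[
 \frac1{\rho(x)^N}-1=N\int_{\rho(x)}^1\frac{ds}{s^{N+1}}
 \le N\sum_{a\in A}\int_{I_a}\frac{ds}{s^{N+1}}
 \lesssim\sum_{a\in A}\frac{1-|a|}{|x-a|^{N+1}},
\]
which proves \eqref{eq:poisson}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:decomp}]
Take $(G,A)$ from Lemma~\ref{la:extension}. If $A$ is empty, then $G$ is a null-homotopy of $f$ in $\n$, and we take $k=0$.

Otherwise we apply Lemma~\ref{la:cut} to $(G,A)$, and then to the resulting pairs, for as long as one of the sets is separable. This stops after fewer than $\#A$ cuts. We arrive at a partition of $A$ into nonempty, non-separable sets $A_1,\dots,A_k$ and at $\Lambda$-admissible pairs $(G_i,A_i)$ with $[f]=\sum_i[G_i]$. Lemma~\ref{la:nonsep} provides Lipschitz maps $g_i$ with $[g_i]=[G_i]$ and
\[
 \sum_{i=1}^k\Big(1+\int_{\Sp^N}|Dg_i|^N\Big)\lesssim\sum_{i=1}^k\#A_i=\#A\lesssim\gap(f).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}

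From now on, implicit constants may also depend on $\deg$, but never on $\beta$.

We first recall the notation for tree-graphs, in recursive form. A \emph{tree-graph} $T$ consists of a smooth form $\omega$ on $\n$ of degree $m_0\ge2$, placed at the root, and a possibly empty list of tree-graphs $T_1,\dots,T_J$, each joined to the root by an edge. Its degree and its number of edges are
\[
 m(T):=m_0+\sum_{j=1}^J\big(m(T_j)-1\big),\qquad L(T):=\sum_{j=1}^J\big(L(T_j)+1\big).
\]
Since $m_0\ge2$, induction gives
\begin{equation}\label{eq:count}
 m(T)\ge L(T)+2\qquad\text{and}\qquad 2\le m(T_j)<m(T).
\end{equation}
If $m(T)\le N$ and $g:\Sp^N\to\n$ is smooth, one defines an $m(T)$-form on $\Sp^N$ by
\[
 g^*(T):=g^*\omega\wedge d^{-1}g^*(T_1)\wedge\dots\wedge d^{-1}g^*(T_J),
 \qquad d^{-1}:=d^*\Delta^{-1}.
\]
Here $\Delta$ is the Hodge Laplacian of $\Sp^N$, which is invertible in degrees $1,\dots,N-1$.

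The next formula was established by Hardt and Rivi\`ere \cite[Section 2]{HR08}, building on work of Sullivan \cite{S77} and Novikov \cite{Nov84}. The forms at the vertices come from the minimal model of $\n$. They have degree at least $2$ because $\n$ is simply connected.

\begin{proposition}[Hardt--Rivi\`ere]\label{pr:HR}
For each homomorphism $\deg:\pi_N(\n)\to\R$ there is a finite family $\mathcal T$ of tree-graphs of degree $N$ such that
\[
 \deg([g])=\sum_{T\in\mathcal T}\int_{\Sp^N}g^*(T)\qquad\text{for all } g\in C^\infty(\Sp^N,\n).
\]
\end{proposition}

Fix any such family and set $L:=\max_{T\in\mathcal T}L(T)$, with $L:=0$ if $\mathcal T$ is empty. By \eqref{eq:count} we have $0\le L\le N-2$. The following estimate is also due to Hardt and Rivi\`ere; we include its short proof.

\begin{lemma}\label{la:W1N}
Every $g\in\Lip(\Sp^N,\n)$ satisfies
\[
 |\deg([g])|\lesssim\Big(1+\int_{\Sp^N}|Dg|^N\Big)^{1+\frac LN}.
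\]
\end{lemma}

\begin{proof}
Mollification followed by projection onto $\n$ approximates $g$ uniformly and in $W^{1,N}$, so we may assume that $g$ is smooth. We show by induction on the number of edges that, whenever $m(T)\le N$,
\begin{equation}\label{eq:tree}
 \|g^*(T)\|_{L^{N/m(T)}}\le C(T)\,\|Dg\|_{L^N}^{m(T)+L(T)}.
\end{equation}
At the root we have $\|g^*\omega\|_{L^{N/m_0}}\le C(\omega)\|Dg\|_{L^N}^{m_0}$. By \eqref{eq:count}, the degrees $m_j:=m(T_j)$ satisfy $1<N/m_j<N$. The elliptic estimate for $\Delta$ shows that $d^{-1}$ maps $L^{N/m_j}$ boundedly into $W^{1,N/m_j}$, which embeds into $L^{N/(m_j-1)}$. H\"older's inequality therefore gives
\[
 \|g^*(T)\|_{L^{N/m(T)}}\le C(T)\,\|Dg\|_{L^N}^{m_0}\prod_{j=1}^J\|g^*(T_j)\|_{L^{N/m_j}}.
\]
Since $m_0+\sum_j(m_j+L(T_j))=m(T)+L(T)$, the induction hypothesis yields \eqref{eq:tree}. The lemma follows from the case $m(T)=N$ and Proposition~\ref{pr:HR}.
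\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $f\in C^0(\Sp^N,\n)$, and take $\eps$ and $g_1,\dots,g_k$ from Proposition~\ref{pr:decomp}. As $\deg$ is a homomorphism and $1+\frac LN\ge1$, Lemma~\ref{la:W1N} gives
\[
 |\deg([f])|\le\sum_{i=1}^k|\deg([g_i])|
 \lesssim\bigg(\sum_{i=1}^k\Big(1+\int_{\Sp^N}|Dg_i|^N\Big)\bigg)^{1+\frac LN}.
\]
Hence, for some $C_1=C_1(\deg)\ge1$,
\begin{equation}\label{eq:gap}
 |\deg([f])|\le C_1\,\gap(f)^{1+\frac LN}.
\end{equation}
Together with \eqref{eq:cheb}, this proves \eqref{eq:main} for all $\beta\in(0,1)$, with $C=\max\{1,C_1/\eps\}$.

Finally let $\beta=1$ and let $f$ be Lipschitz. If $\|Df\|_{L^N}\ge1$, then \eqref{eq:main} follows from Lemma~\ref{la:W1N}, after enlarging $C$. If $\|Df\|_{L^N}<1$, the case $\beta=\frac12$ and the Sobolev inequality $[f]_{W^{1/2,2N}}\lesssim\|Df\|_{L^N}$ give
\[
 |\deg([f])|\lesssim\|Df\|_{L^N}^{2(N+L)}\le\|Df\|_{L^N}^{N+L}.\qedhere
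\]
\end{proof}

\section{Examples and comparison with previous estimates}\label{s:examples}

In the examples below, constants may depend on the order of smoothness.

\begin{example}
For the Hopf degree of $f:\Sp^{4n-1}\to\Sp^{2n}$ we have $L=1$, so
\[
 |\deg_H([f])|\lesssim[f]_{W^{\beta,\frac{4n-1}{\beta}}(\Sp^{4n-1})}^{\frac{4n}{\beta}}
 \qquad\text{for all }\beta\in(0,1].
\]
In \cite{SVS20} this was proved for $\beta\ge1-\frac1{4n}$. The maps constructed in \cite[Section 4]{SVS20} show that the exponent is optimal for every $\beta\in(0,1]$.
\end{example}

\begin{example}
Let $\omega$ be the K\"ahler form of $\mathbb{CP}^2$. The invariant $\int_{\Sp^5}f^*\omega^2\wedge d^{-1}f^*\omega$ has $N=5$ and $L=1$. The invariants of $\pi_4\big((\Sp^2\times\Sp^2)\#\mathbb{CP}^2\big)$ listed in \cite[Section 4]{PS22} have $N=4$ and $L=2$. In both cases \eqref{eq:main} holds with exponent $6/\beta$ for all $\beta\in(0,1]$. The ranges given in \cite{PS22} are $\beta\ge\frac78$ and $\beta\ge\frac34$, respectively.
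\end{example}

\begin{example}
Let $f\in C^\alpha(\Sp^N,\n)$ be nonconstant, with $\alpha\in(0,1]$. Then $|f(x)-f(y)|>\eps$ forces $|x-y|>(\eps/[f]_{C^\alpha})^{1/\alpha}$, so $\gap(f)\lesssim[f]_{C^\alpha}^{N/\alpha}$. Thus \eqref{eq:gap} contains the H\"older estimate
\[
 |\deg([f])|\lesssim[f]_{C^\alpha}^{\frac{N+L}{\alpha}},
\]
compare \cite[Appendix A]{PS22}.
\end{example}

We end with two comments on the scope of the argument. First, the factor $C^{(N+L)/\beta}$ in \eqref{eq:main} cannot in general be replaced by one that stays bounded as $\beta\to0$. Indeed, if $\diam\n<1$ and $f$ is Lipschitz, then $[f]_{W^{\beta,N/\beta}}^{N/\beta}\to0$ by dominated convergence.

Second, our proof uses in an essential way that $f$ takes values in $\n$. It does not recover the auxiliary estimate \cite[Proposition 1.3]{PS22}, which concerns tree-graph integrals of $\R^M$-valued maps. For such maps a threshold on $\beta$ is unavoidable, as shown in \cite{SVS20}.

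\begin{thebibliography}{99}

\bibitem{BBM05}
J.~Bourgain, H.~Brezis, and P.~Mironescu.
Lifting, degree, and distributional Jacobian revisited.
\emph{Comm. Pure Appl. Math.} 58 (2005), 529--551.

\bibitem{BBN05}
J.~Bourgain, H.~Brezis, and H.-M. Nguyen.
A new estimate for the topological degree.
\emph{C. R. Math. Acad. Sci. Paris} 340 (2005), 787--791.

\bibitem{GG45}
A.~W. Goodman and R.~E. Goodman.
A circle covering theorem.
\emph{Amer. Math. Monthly} 52 (1945), 494--498.

\bibitem{Gromov99}
M.~Gromov.
Quantitative homotopy theory.
In \emph{Prospects in Mathematics (Princeton, NJ, 1996)}, Amer. Math. Soc., 1999, 45--49.

\bibitem{HR08}
R.~Hardt and T.~Rivi\`ere.
Connecting rational homotopy type singularities.
\emph{Acta Math.} 200 (2008), 15--83.

\bibitem{Nov84}
S.~P. Novikov.
The analytic generalized Hopf invariant. Many-valued functionals.
\emph{Russian Math. Surveys} 39 (1984), no.~5, 113--124.

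\bibitem{PS22}
W.~Park and A.~Schikorra.
Quantitative estimates for fractional Sobolev mappings in rational homotopy groups.
arXiv:2207.04207, 2022.

\bibitem{Riv98}
T.~Rivi\`ere.
Minimizing fibrations and $p$-harmonic maps in homotopy classes from $S^3$ into $S^2$.
\emph{Comm. Anal. Geom.} 6 (1998), 427--483.

\bibitem{SVS20}
A.~Schikorra and J.~Van~Schaftingen.
An estimate of the Hopf degree of fractional Sobolev mappings.
\emph{Proc. Amer. Math. Soc.} 148 (2020), 2877--2891.

\bibitem{S77}
D.~Sullivan.
Infinitesimal computations in topology.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 47 (1977), 269--331.

\bibitem{VS20}
J.~Van~Schaftingen.
Estimates by gap potentials of free homotopy decompositions of critical Sobolev maps.
\emph{Adv. Nonlinear Anal.} 9 (2020), 1214--1250.

\end{thebibliography}

\end{document}
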